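\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\Lip}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\mg}{\mathfrak m}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Conf}{\operatorname{Conf}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{The moduli space of singly periodic maximal surfaces\\ with arbitrarily many isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the entire maximal graphs in $\LL^3$ whose singular set is discrete and invariant under a spacelike translation, allowing infinitely many singularities in the quotient. Such a graph is automatically periodic. It is determined by its singular set and at most two slopes, and we find exactly which data occur, which give complete surfaces, and how the surfaces split into connected families. We also exhibit an incomplete entire maximal graph with isolated singularities. The results hold in $\LL^{m+1}$ for lattices of rank $m-1$.
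\end{abstract}

\section{Introduction}

By the theorems of Calabi \cite{Ca} and Cheng and Yau \cite{CY}, an entire maximal graph in Lorentz-Minkowski space is either flat or has singularities. At an isolated singularity it is asymptotic to a half light cone \cite{Ec}, which may point up or down. Graphs with finitely many such points were studied by Klyachin and Miklyukov \cite{KM,Kl} and by Fern\'andez, L\'opez and Souam \cite{FLS1}. Fern\'andez \cite{Fe} counted the components of their moduli space in $\LL^3$.

The periodic theory was developed by Fern\'andez and L\'opez \cite{FL} for surfaces of \emph{finite type}, which for graphs means finitely many singularities in the quotient. Our starting point is the main theorem of Fern\'andez, L\'opez and Souam in \cite{FLS2}. It concerns the space $\mathfrak M_n$ of marked maximal graphs in $\LL^3/\langle(1,0,0)\rangle$ with $n+1$ singularities and one horizontal end. It states that the singular points and the normal at the other end map $\mathfrak M_n$ bijectively onto an open set of dimension $3n+4$. That open set is not identified. The proof uses the Jacobian of a closed Riemann surface of genus $n$, so it needs $n$ to be finite.

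Connor and Fujimori \cite{CF} recently constructed symmetric singly periodic examples with any finite number of cones, pointing in arbitrary directions. Much less is known beyond finite type. Chen, Wang and Zhou \cite{CWZ} constructed hypersurfaces of dimension at least three with infinitely many cones, all pointing the same way and with summable fluxes. In the introduction of \cite{FL} it is asked whether every entire maximal graph with an infinite closed discrete singular set is complete.

In this paper we remove the finite type hypothesis and determine the range of the coordinates. Write $\|v\|=\langle v,v\rangle^{1/2}$ for a spacelike vector $v$. We call a nonempty set $F$ \emph{admissible} if its points are pairwise spacelike separated and $\{q'\in F:\|q-q'\|\le R\}$ is finite for all $q\in F$ and $R>0$. A graph \emph{spans} $F$ if it contains $F$ and is a regular maximal surface elsewhere. In $\LL^3$ our main result reads as follows.

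\begin{quote}\em
Let $F$ be a nonempty closed discrete set invariant under a spacelike translation $T$. An entire graph spanning $F$ exists if and only if $F$ is admissible. All such graphs are $T$-invariant, and their slopes parameterize them by $(-1,1)^e$, where $e\in\{0,1,2\}$ counts the ends of the quotient cylinder at which $F$ does not accumulate. They are complete if and only if $F$ has finite balls for the distance $\inf\sum\|q_i-q_{i-1}\|$ defined by chains in $F$.

The horizontal positions and the directions of the cones can be prescribed arbitrarily, and the periodic surfaces realizing them form a connected set. In finite type,
\[
\mathfrak M_n\ \text{ is homeomorphic to }\ \Conf_{n+1}(\mathbb S^1\times\R)\times(\R\setminus\{0\})^{n+1}\times\R .
\]
\end{quote}

Here $\Conf_N$ denotes the space of $N$-tuples of distinct points. Embedded maximal surfaces in $\LL^3$ with isolated singularities are entire graphs if they are complete or proper \cite{FL}, so the theorem covers both classes. The completeness criterion needs no periodicity (Theorem \ref{th:complete}), and it answers the question of \cite{FL} in the negative (Corollary \ref{co:incomplete}). The classification extends to sets $F$ that are periodic only up to a bounded error (Theorem \ref{th:span}). For arbitrary $F$, admissibility does not imply existence (Proposition \ref{pr:sharp}). In infinite type we do not determine the homeomorphism type of the connected families.

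We replace the Weierstrass representation by the variational theory of Bartnik and Simon \cite{BS}, which works in every dimension. Solving on an exhaustion and then excluding light segments is a familiar scheme; compare \cite{KM,HY}. Mazet \cite{Ma} proved uniqueness for bounded solutions over unbounded planar domains. We need uniqueness for unbounded solutions that may become lightlike at infinity, and we obtain it from limits of translates, as in the sliding method \cite{BCN}, and of Lorentzian rescalings.

Section 2 contains the background, the behaviour at the ends and the uniqueness theorem. Section 3 contains the full statement of the Main Theorem and its proof.

\section{Preliminaries}

Let $m\ge2$. Points of $\LL^{m+1}$ are written $(x,z)$, with $x=(x',t)\in\R^{m-1}\times\R$, and the metric is $|dx|^2-dz^2$. We put $\pi(x,z)=x$ and $V=\{t=z=0\}$, and $e_m$ is the unit vector of the $t$-axis.

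Let $\Lip$ be the space of $1$-Lipschitz functions on $\R^m$, with locally uniform convergence. The graph of $u\in\Lip$ is $S_u$. A \emph{light segment} of $u$ is a segment $[x,y]$ with $|u(x)-u(y)|=|x-y|>0$. Light rays and light lines are defined accordingly.

Let $e$ be a unit vector. Letting $s\to\infty$ in $u(y+se)\le u(x)+|y+se-x|$ gives
\begin{equation}\label{eq:ray}
u(y+se)=u(y)+s\ \text{ for all } s\ge0\quad\Longrightarrow\quad u(x)\ge u(y)+e\cdot(x-y)\ \text{ for all }x .
\end{equation}
In particular, a function with a light line is affine. The same inequality shows that, for each $x'$,
\begin{equation}\label{eq:inf}
u(x',t)-t\ \text{ decreases to }\ \inf_{\R^m}(u-t)\quad\text{as }t\to+\infty .
\end{equation}
If $u$ has no light segments, then by compactness of the unit sphere each $y$ admits a $\delta>0$ such that
\begin{equation}\label{eq:gap}
|u(x)-u(y)|\le|x-y|-\delta\quad\text{for }|x-y|\ge1 .
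\end{equation}

\subsection{Area maximizing graphs}

A \emph{classical solution} is a smooth function with $|Du|<1$ and
\[
\operatorname{div}\frac{Du}{\sqrt{1-|Du|^2}}=0 .
\]
We say that $u\in\Lip$ is \emph{maximizing} in an open set $\Omega$ if, for each open $U\Subset\Omega$, it maximizes $\int_U\sqrt{1-|Dv|^2}$ among the $v\in\Lip$ equal to $u$ outside $U$. By concavity, classical solutions and affine functions in $\Lip$ are maximizing. Lorentzian similarities take graphs of functions in $\Lip$ to such graphs and multiply area by a constant, so they preserve the maximizing property. If they preserve the future direction, they also preserve the order of graphs.

We use the following known results.

\begin{enumerate}[(M1)]
\item If $U$ is bounded and open and $\varphi\in\Lip$, there is a unique $u\in\Lip$ that is maximizing in $U$ and equals $\varphi$ outside $U$. If $u,v$ are maximizing in $U$, then $\sup_U(u-v)\le\max_{\partial U}(u-v)$ \cite[\S1]{BS}.
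\item If $u$ is maximizing in $\Omega$, a light segment in $\Omega$ extends as a light segment, in both directions, for as long as it stays in $\Omega$ \cite[Theorem 3.2]{BS}.
\item If $u$ is maximizing in $\Omega$, it is a classical solution near each point of $\Omega$ that lies on no light segment \cite[Corollary 4.2]{BS}. If classical solutions converge locally uniformly to an affine function of slope less than $1$, they converge locally in $C^1$. This follows from the interior gradient estimate (\cite[\S4]{BS}, \cite[\S3]{Ba}) and elliptic regularity.
\item A function that is maximizing in $\R^m$ is affine \cite{Ec}. This combines (M2), (M3) and \cite{CY}.
\item At a nonremovable isolated singularity, a classical solution is asymptotic to a half light cone \cite{Ec}. The singularity is given the \emph{sign} $+$ if it is a local maximum, and $-$ if it is a local minimum.
\end{enumerate}

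By (M1), the maximizing property passes to locally uniform limits. So, by exhaustion and the Arzel\`a--Ascoli theorem, the existence statement in (M1) holds for unbounded $U$ too.

\begin{lemma}\label{le:touch}
Let $u,v$ be maximizing near $x$, and let $u-v$ have a local maximum at $x$. Then either $u-v$ is constant near $x$, or $x$ is interior to a light segment of both functions on which $u-v$ is constant.
\end{lemma}

\begin{proof}
If $x$ lies on no light segment of $u$ or $v$, use (M3) and the strong maximum principle. Otherwise, by (M2), $x$ is interior to a light segment of one of them, along which that function increases in a unit direction $e$. If the function is $u$, then $v(x+se)\ge v(x)+s$ for small $s>0$. If it is $v$, then $u(x-se)\le u(x)-s$ for small $s>0$. Equality must hold in either case, and (M2) extends the new light segment across $x$.
\end{proof}

\begin{lemma}[Maximum principle at infinity]\label{le:max}
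Let $u,v$ be maximizing in an open set $\Omega\ne\R^m$, with $u\le v$ on $\partial\Omega$. Suppose that $M=\sup_\Omega(u-v)$ is approached along a sequence $x_k$ at bounded distance from $\partial\Omega$. Then $M\le0$. In particular, the comparison principle holds on every open subset of a slab.
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,\R^m\setminus\Omega)$. Since $u-v\le2d$ in $\Omega$, the number $M$ is finite. Assume $M>0$. Along a subsequence,
\[
u(\cdot+x_k)-u(x_k)\to\bar u,\qquad v(\cdot+x_k)-u(x_k)\to\bar v,\qquad d(\cdot+x_k)\to\bar d .
\]
The function $\bar d$ has a zero. In $\{\bar d>0\}$ the functions $\bar u,\bar v$ are maximizing and satisfy $\bar u-\bar v\le\min(M,2\bar d)$. Hence
\[
Z=\{\bar d>0,\ \bar u-\bar v=M\}=\{\bar d\ge M/2,\ \bar u-\bar v=M\}
\]
is a closed proper subset of $\R^m$, and it contains $0$.

We reach a contradiction by showing that $Z$ is open. By Lemma \ref{le:touch}, we need only consider a point of $Z$ on a common light segment contained in $Z$. As we extend this segment by (M2), it stays in $Z$, hence in $\{\bar d\ge M/2\}$. So it extends to a whole line. Then $\bar u$ and $\bar v$ are affine with the same gradient, and $Z=\{\bar d>0\}$ is open.
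\end{proof}

\subsection{Behaviour at the ends}

\begin{lemma}\label{le:slope}
If $u$ is maximizing in $\{t>0\}$ and $|u|\le K$ on $\{t=0\}$, there is $c\in[-1,1]$ such that $|u-ct|\le K$ on $\{t\ge0\}$. We call $c$ the \emph{slope} of $u$.
\end{lemma}

\begin{proof}
For $t\ge0$ put $\varphi=\max(-t,\min(t,u))$, so that $|\varphi-u|\le K$. Extend $\varphi$ to an element of $\Lip$ that is odd in $t$. The maximizer $u_R$ in the ball $B_R(0)$ with data $\varphi$ is odd in $t$, by uniqueness. Thus it equals $\varphi$ on the boundary of the upper half ball, and $|u_R-u|\le K$ in that half ball by (M1). A subsequential limit of $u_R$ as $R\to\infty$ is odd in $t$ and maximizing in $\R^m$. By (M4) it has the form $ct$.
\end{proof}

To treat the slope $1$ we use the null coordinates $\zeta=z+t$ and $\xi=z-t$. The metric is $|dx'|^2-d\zeta\,d\xi$, so the maps
\[
\Phi_{\lambda,b}(x',\zeta,\xi)=\big((x'-b)/\sqrt\lambda,\ \zeta/\lambda,\ \xi\big),\qquad\lambda>0,\ b\in\R^{m-1},
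\]
are similarities preserving the future direction.

\begin{lemma}\label{le:null}
Let $u\in\Lip$ and $\mu=\inf(u-t)>-\infty$. If $u$ is maximizing in $\{u-t<\mu+\epsilon\}$ for some $\epsilon>0$, then $u=t+\mu$.
\end{lemma}

\begin{proof}
Suppose first that the infimum is attained at $x$. By \eqref{eq:inf}, $u-t=\mu$ on the ray from $x$ in the direction $e_m$. By (M2) the same holds on the whole line, so $u=t+\mu$.

In general, suppose that some $Q\in S_u$ has $\xi(Q)>\mu$, and put $b=x'(Q)$. As $\lambda\to\infty$, the graphs $\Phi_{\lambda,b}(S_u)$ subconverge to a graph that lies in $\{\xi\ge\mu\}$ and is maximizing where $\xi<\mu+\epsilon$. In the coordinates $(x',\zeta,\xi)$, it contains $(0,0,\xi(Q))$ and, by \eqref{eq:inf}, also $(0,1,\mu)$. This contradicts the first case.
\end{proof}

\begin{lemma}\label{le:half}
Let $u,v$ be maximizing in $\{t>0\}$ and bounded on $\{t=0\}$, with $u\le v$ on $\{t=0\}$. If $M=\sup_{t\ge0}(u-v)$ is finite, then $M\le0$.
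\end{lemma}

\begin{proof}
We redefine both functions to be independent of $t$ for $t\le0$. Let $K$ bound $|u|$ and $|v|$ there. If the slopes differ, then $u<v$ for large $t$, and comparison on slabs suffices. So assume that both slopes equal $c$.

Suppose $|c|<1$. Let $S_{v_\epsilon}$ be the image of $S_v$ under the boost
\[
(t,z)\mapsto(t\cosh\epsilon+z\sinh\epsilon,\ z\cosh\epsilon+t\sinh\epsilon),\qquad\epsilon>0\text{ small}.
\]
Then $v_\epsilon$ is maximizing in $\{t>K\sinh\epsilon\}$, has slope greater than $c$, and satisfies $|v_\epsilon-v|\le C\epsilon(1+|t|)$. Comparison on slabs gives $u\le v_\epsilon+C'\epsilon$ in that half-space. Now let $\epsilon\to0$.

Replacing $(u,v)$ by $(-v,-u)$ if necessary, it remains to treat $c=1$. Assume $M>0$. By comparison on slabs, there are points $(b_k,k)$ at which $u-v\to M$. Along a subsequence, the images of $S_u$ and $S_{v+M}$ under $\Phi_{k,b_k}$ converge to the graphs $S_1$ and $S_2$ of functions $u_1\le u_2$. These graphs have a common point $P$ with $x'=0$ and $\zeta=2$. On both of them $\xi$ is bounded below. Where $\zeta>0$, they are maximizing and $\xi$ is bounded. Put $\mu=\inf_{S_1}\xi$.

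A point of $S_{v+M}$ over $\{t\le0\}$ lies at a height $s\in[M,M+2K]$ above a point of $S_u$. Their images under $\Phi_{k,b_k}$ differ by $(0,s/k,s)$. Hence every limit of images of such points satisfies $\xi\ge\mu+M$. It follows that $S_2$ is maximizing where $\xi<\mu+M$. Using the points over $(b_k,0)$, we also see that $S_2$ contains a point with $\xi\ge\mu+M$.

We claim that $u_1=u_2$ on the ray from $\pi(P)$ in the direction $e_m$. This ray lies in $\{u_1+t>0\}$, where both functions are maximizing. If the claim fails, let $x$ be the last point of the ray up to which they agree. By Lemma \ref{le:touch}, they share a light segment through $x$. Since $\zeta$ does not decrease along its future direction, (M2) extends it to a common light ray. Since $\xi$ is bounded on this ray, its direction is $e_m$. This contradicts the choice of $x$.

By the claim and \eqref{eq:inf}, $\inf_{S_2}\xi=\mu$. Lemma \ref{le:null} gives $S_2=\{\xi=\mu\}$, which is a contradiction.
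\end{proof}

\subsection{Uniqueness}

\begin{definition}
A nonempty subset $F$ of $\LL^{m+1}$, or of $\R^m=\{z=0\}$, is \emph{coarsely periodic} if $F+V$ lies within bounded Euclidean distance of $F$. The end $E_+$, where $t\to+\infty$, is \emph{free} for $F$ if $t$ is bounded above on $F$. The end $E_-$, where $t\to-\infty$, is free if $t$ is bounded below on $F$. The number of free ends is $e(F)$.
\end{definition}

Suppose that $S_u$ contains a closed coarsely periodic set $F$. Then $u$ is bounded on every slab $\{|t|\le T\}$. If $u$ is also maximizing off $\pi(F)$, Lemma \ref{le:slope} gives a slope $c_\pm$ at each free end $E_\pm$, meaning that $u-c_\pm t$ is bounded on $\{\pm t\ge0\}$.

\begin{theorem}[Uniqueness]\label{th:unique}
Let $A\subset\R^m$ be closed and coarsely periodic. Let $u,v$ be maximizing in $\R^m\setminus A$ and bounded on $\{t=0\}$. Suppose that $u-v$ is bounded above on $\{\pm t\ge0\}$ for each free end $E_\pm$. Then
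\[
\sup_{\R^m}(u-v)=\sup_A(u-v).
\]
In particular, if $u=v$ on $A$ and their slopes at the free ends agree, then $u=v$.
\end{theorem}

\begin{proof}
We may assume $\sup_A(u-v)=0$. The set $Y=\{x:t(x)\in\overline{t(A)}\}$ lies within bounded distance of $A$, so $M=\sup_Y(u-v)$ is finite. Each component of $\R^m\setminus Y$ is a slab, or a half-space at a free end. On it $u-v\le M$, by Lemma \ref{le:max} or Lemma \ref{le:half}. Thus $M=\sup_{\R^m}(u-v)$, and this supremum is approached at bounded distance from $A$. Lemma \ref{le:max} gives $M\le0$.
\end{proof}

\section{The space of periodic maximal graphs}

Fix a lattice $\Gamma$ of rank $m-1$ in $V$. Every lattice of this rank spanning a spacelike subspace takes this form after an isometry. From now on \emph{periodic} means $\Gamma$-invariant, and $\mathcal C=\R^m/\Gamma$.

Let $F$ be nonempty, closed and discrete. The entire graph of a continuous function $u$ \emph{spans} $F$ if it contains $F$ and $u$ is a classical solution off $\pi(F)$. By (M3), a graph containing $F$ spans it exactly when $u$ belongs to $\Lip$, is maximizing off $\pi(F)$ and has no light segments. If $F$ is admissible, its \emph{chain distance} is
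\[
\rho(q,q')=\inf\Big\{\sum_{i=1}^k\|q_i-q_{i-1}\|\ :\ k\ge1,\ q_i\in F,\ q_0=q,\ q_k=q'\Big\}.
\]

A \emph{mark} of a periodic $F$ is an enumeration $\mg=(q_j)$ of $F/\Gamma$. We write $q_j=(y_j,z_j)$, and use the same letters for representatives. We say that the \emph{projections} of marks $\mg^k$ converge to that of $\mg$ if $y_j^k\to y_j$ in $\mathcal C$ for each $j$, and $\tanh t(y_j^k)\to\tanh t(y_j)$ uniformly in $j$. The second condition is automatic for finite marks. For infinite marks, it prevents points from coming in from the ends, and it makes the free ends the same for large $k$. We write $\mg^k\to\mg$ if, in addition, $z^k_j\to z_j$ for each $j$.

For $2\le N\le\infty$, let $\M_N$ be the space of periodic entire maximal graphs whose singular set is closed, discrete and consists of $N$ orbits, together with a mark of that set. Convergence in $\M_N$ means locally uniform convergence of the graphs and convergence of the projections of the marks.

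\begin{quote}
{\bf Main Theorem.} \em Let $F$ be a nonempty, closed, discrete, periodic subset of $\LL^{m+1}$.
\begin{enumerate}[(i)]
\item Some entire graph spans $F$ if and only if $F$ is admissible. In that case every spanning graph is periodic, and the slopes at the free ends give a bijection from the set of spanning graphs onto $(-1,1)^{e(F)}$. Denote its inverse by $c\mapsto S(F,c)$.
\item For $2\le N\le\infty$, the map $(S,\mg)\mapsto(\mg,c)$ is a homeomorphism from $\M_N$ onto the set of pairs for which $\mg$ marks an admissible set $F$, $c\in(-1,1)^{e(F)}$, and
\[
q_j\notin S\big(F\setminus(q_j+\Gamma),c\big)\quad\text{for every }j .
\]
\item $S(F,c)$ is complete if and only if all balls of $(F,\rho)$ are finite.
\item Let $A\subset\R^m$ be nonempty, closed, discrete and periodic, and give a sign to each of its orbits. The periodic entire maximal graphs that are singular exactly over $A$, with these signs, form a nonempty connected set. As the signs vary, these sets are the components of the space of periodic graphs singular exactly over $A$.
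\item If $N<\infty$, then $\M_N$ is homeomorphic to
\[
\Conf_N(\mathcal C)\times(\R\setminus\{0\})^N\times\R\times(-1,1),
\]
where the last coordinate is the slope $c_+$.
\end{enumerate}
\end{quote}

For $m=2$, the space $\mathfrak M_n$ of \cite{FLS2} is the subset $\{c_+=0\}$ of $\M_{n+1}$. Here the height of the horizontal end is left free, as the dimension count in \cite{FLS2} requires, and $c_-$ carries the same information as the normal at the second end. Thus $\mathfrak M_n$ has $2^{n+1}$ components, and the space of unmarked graphs has $n+2$.

Subsection 3.1 deals with existence, Subsection 3.2 with completeness and Subsection 3.3 with the signs. The proof is concluded in Subsection 3.4.

\subsection{Prescribing the singular set}

Coarse periodicity is enough for this step. For a free end $E_\pm$ of $F$, put
\[
I_\pm(F)=(-1,1)\cup\big\{c\in\{-1,1\}:\ \pm(cz-t)\text{ has no minimum on }F\big\}.
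\]

\begin{theorem}\label{th:span}
Let $F\subset\LL^{m+1}$ be closed, discrete and coarsely periodic. Some entire graph spans $F$ if and only if $F$ is admissible. In that case the slopes give a bijection from the set of spanning graphs onto the product of the intervals $I_\pm(F)$ over the free ends.
\end{theorem}

\begin{proof}
If $S_u$ spans $F$, then \eqref{eq:gap} gives $|x-y|^2-|u(x)-u(y)|^2\ge\delta|x-y|$ for $|x-y|\ge1$. So $F$ is admissible.

Conversely, let $F$ be admissible and put $A=\pi(F)$. Choose $c_\pm\in[-1,1]$ at the free ends, and set $c_\pm=0$ at the others. Let $\psi=c_\pm t$ on $\{\pm t\ge0\}$, and define
\[
u^+(x)=\inf_{(y,z)\in F}(z+|x-y|),\quad u^-(x)=\sup_{(y,z)\in F}(z-|x-y|),\quad
\varphi=\max\big(u^-,\min(u^+,\psi)\big).
\]
Then $\varphi\in\Lip$ and $F\subset S_\varphi$. Let $u_T$ be maximizing in $\{|t|<T\}\setminus A$ and equal to $\varphi$ elsewhere. Let $u$ be a subsequential limit of $u_T$ as $T\to\infty$.

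Suppose that $E_+$ is free, with $t<t_1$ on $F$ for some $t_1>0$. Since $|z|-|t|$ is bounded above on $F$, there is $K\ge0$ such that $z-t\ge-K$ and $-z-t\ge-K$ on $F$. Hence $u^+\ge t-K$ and $u^-\le K-t$, so $|\varphi-c_+t|\le K$ for $t\ge0$. On $\{t=t_1\}$ the functions $u_T$ are bounded independently of $T$, because their graphs contain $F$. Comparison on the slab $\{t_1<t<T\}$ now bounds $|u_T-c_+t|$ there, independently of $T$. So $u$ has slope $c_+$. The end $E_-$ is treated in the same way.

By Theorem \ref{th:unique}, $u$ is the only function in $\Lip$ that is maximizing off $A$, has the chosen slopes, and whose graph contains $F$. It remains to show that $u$ has a light segment if and only if $c_\pm\notin I_\pm(F)$ at some free end.

Suppose that $u$ has a light segment. Extend a part of it inside $\R^m\setminus A$ by (M2). It cannot join two points of $A$, so we obtain either a light ray issuing from $A$ or a light line. In the second case $u$ is affine, and again there is a light ray issuing from $A$. After a translation, and the reflection $z\mapsto-z$ if necessary, we have $0\in F$ and $u(se)=s$ for $s\ge0$. By \eqref{eq:ray}, $u(x)\ge e\cdot x$. Since $u$ is bounded on $\{t=0\}$, we get $e=\pm e_m$, and by symmetry we may take $e=e_m$. Thus $z-t$ attains its minimum on $F$ at $0$.

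If $E_+$ were not free, coarse periodicity would give points $q_k\in F$ with $t(q_k)\to+\infty$ and $x'(q_k)$ bounded. They satisfy $z\ge t$, so $\|q_k\|$ would be bounded, contrary to admissibility. Hence $E_+$ is free and $c_+=1\notin I_+(F)$.

For the converse, by symmetry we may suppose that $E_+$ is free, that $c_+=1$, and that $z-t$ attains its minimum $\mu_F$ on $F$ at a point $q$. By \eqref{eq:inf}, $\mu=\inf(u-t)$ is finite. If $\mu<\mu_F$, Lemma \ref{le:null} gives $u=t+\mu$, which is false at $\pi(q)$. So $\mu=\mu_F$, and the ray from $\pi(q)$ in the direction $e_m$ is light.
\end{proof}

Lightlike ends do occur. For instance, $F=\{(k,0,(2+|k|)^{-1}):k\in\mathbb Z\}\subset\LL^3$ has $I_+(F)=(-1,1]$. For periodic sets they do not.

\begin{corollary}\label{co:periodic}
If $F$ is periodic and admissible, then $I_\pm(F)=(-1,1)$ at each free end, and every entire graph spanning $F$ is periodic.
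\end{corollary}

\begin{proof}
We may assume that $0\in F$, and we treat the case of a free end $E_+$. Each orbit has a representative with $|x'|\le D$, where $D$ depends only on $\Gamma$. All but finitely many of these representatives satisfy $t<0$ and $\|q\|>D$, and hence $|z|<-t$. So both $z-t$ and $-z-t$ are positive outside finitely many orbits. As they vanish at $0$, they attain their minima on $F$.

Finally, a $\Gamma$-translate of a spanning graph spans $F$ and has the same slopes, so it is the same graph.
\end{proof}

\begin{proposition}\label{pr:cont}
Let $\mg^k$ and $\mg$ mark periodic admissible sets $F_k$ and $F$, and suppose that their projections converge. Then $S(F_k,c^k)\to S(F,c)$ if and only if $\mg^k\to\mg$ and $c^k\to c$.
\end{proposition}

\begin{proof}
Write $S(F_k,c^k)=S_{u_k}$, and suppose that $u_k\to u$ along a subsequence. A compact set disjoint from $\pi(F)$ is eventually disjoint from $\pi(F_k)$, so $u$ is maximizing off $\pi(F)$. At a free end, Lemma \ref{le:slope} and periodicity bound $|u_k-c^k_\pm t|$ independently of $k$. Hence $c^k$ tends to the slopes of $u$ along the subsequence. This proves the direct implication. Together with the Arzel\`a--Ascoli theorem and Theorem \ref{th:unique}, it also proves the converse.
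\end{proof}

Coarse periodicity cannot be dropped from Theorem \ref{th:span}.

\begin{proposition}\label{pr:sharp}
No entire graph spans the admissible set $F=\{(k,0,|k|/2):k\in\mathbb Z\}\subset\LL^3$.
\end{proposition}

\begin{proof}
Let $h=|x'|/2$ on the line $\ell=\{t=0\}$. Solve in $B_R(0)\setminus\ell$ with data the least $1$-Lipschitz extension of $h$, and let $R\to\infty$. We obtain a function $w$ equal to $h$ on $\ell$. By (M1), it is the least function in $\Lip$ that is maximizing off $\ell$ and at least $h$ on $\ell$. Hence $w$ is even in $x'$ and positively homogeneous of degree one.

Where $w$ is a classical solution, $D^2w(x)x=0$, and ellipticity forces $D^2w=0$. So each component of the regular set in $\{t>0\}$ is a sector on which $w$ is linear, with slope less than $1$. A $1$-Lipschitz function is differentiable at interior points of a light segment, with unit gradient parallel to the segment. By (M2) and (M3), such a sector therefore has no boundary point in $\{t>0\}$. It cannot be the whole half-plane either, since $h$ is not linear. Thus $(0,1)$ lies on a light segment, which is parallel to $e_2$ by symmetry. By homogeneity and \eqref{eq:ray}, either $w\ge t$ or $w\le-t$ everywhere. The values on $\ell$ exclude the second case.

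If $S_u$ spanned $F$, then $u+1\ge h$ on $\ell$, so $u+1\ge w\ge t$. Lemma \ref{le:null} would then give $\inf(u-t)=\min_F(z-t)=0$. So $u$ would have a light ray issuing from the origin, which is impossible.
\end{proof}

\subsection{Completeness}

No periodicity is assumed in this subsection. Let $S$ be an entire graph spanning $F$. As in \cite{FL}, the intrinsic distance $d(P,Q)$ is the infimum of the lengths of Lipschitz paths in $S$ from $P$ to $Q$, which may pass through singular points. We call $S$ complete if $(S,d)$ is complete. Jensen's inequality on the path over a straight segment gives
\begin{equation}\label{eq:jensen}
d(P,Q)\le\|P-Q\| .
\end{equation}
Every point of $S$ is surrounded by arbitrarily small compact shells of regular points. Hence $d$ is a metric inducing the usual topology.

We need a consequence of the Bernstein theorem, obtained by the usual rescaling argument.

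\begin{lemma}\label{le:grad}
There is $\kappa=\kappa(m)\in(0,1)$ with the following property. If $u\in\Lip$ is a classical solution in $B_r(0)$ and $Du(0)=0$, then $|Du|\le1/2$ in $B_{\kappa r}(0)$.
\end{lemma}

\begin{proof}
Otherwise, rescaling gives solutions $u_k$ in balls exhausting $\R^m$, with $u_k(0)=0$, $Du_k(0)=0$ and $|Du_k|>1/2$ somewhere on the unit sphere. By (M4), a subsequence converges to a linear function. Its slope cannot be less than $1$, by the $C^1$ convergence in (M3). So for large $k$ there is $s_k\in(0,1)$ with $\max_{|x|=s_k}|u_k|=s_k/2$. A subsequence of $u_k(s_kx)/s_k$ then converges to a linear function of slope $1/2$. This contradicts (M3), since $Du_k(0)=0$.
\end{proof}

\begin{theorem}\label{th:complete}
Let an entire graph $S\subset\LL^{m+1}$ span a nonempty closed discrete set $F$. Then $d\le\rho\le C(m)\,d$ on $F\times F$. Moreover, $S$ is complete if and only if all balls of $(F,\rho)$ are finite.
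\end{theorem}

\begin{proof}
The inequality $d\le\rho$ follows from \eqref{eq:jensen}.

For $P\in S\setminus F$ with unit normal $\nu_P$, define a Euclidean norm by $|X|_P^2=\langle X,X\rangle+2\langle X,\nu_P\rangle^2$. Let $q(P)$ be a point of $F$ nearest to $P$ in this norm, and put $R(P)=|q(P)-P|_P$. By \eqref{eq:jensen},
\begin{equation}\label{eq:near}
d(P,q(P))\le R(P).
\end{equation}
Write $S$ as a graph over its tangent hyperplane at $P$. The points of $F$ are spacelike separated from $P$, so none lies over the open ball of radius $R(P)/\sqrt2$ centered at $P$. Let $D_P\subset S\setminus F$ be the compact part over the closed ball of radius $\kappa R(P)/2$. By Lemma \ref{le:grad}, the gradient is at most $1/2$ there. Put $\delta=\kappa/4$. Then every path from $P$ of length at most $\delta R(P)$ stays in $D_P$.

Let $Q\in D_P$. Then $|Q-P|_P\le R(P)$. By the gradient bound, the norms $|\cdot|_P$ and $|\cdot|_Q$ differ by a factor of at most $\sqrt3<2$. Therefore $R(Q)\le2|q(P)-Q|_P\le4R(P)$, and
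\begin{equation}\label{eq:step}
\|q(P)-q(Q)\|\le|q(P)-q(Q)|_P\le2R(P)+2R(Q)\le10R(P).
\end{equation}

Consider a path of length $L$ from $q\in F$ to $q'\in F$ whose interior avoids $F$. Fix an interior point $P_0$. Moving towards $q'$, let $P_{i+1}$ be the point at arclength $\delta R(P_i)$ after $P_i$. This process never stops, since $D_{P_i}$ misses $F$. Hence $R(P_i)\to0$. By \eqref{eq:near}, the limit of the $P_i$ lies in $F$. So it is $q'$, and $q(P_i)=q'$ for large $i$. Do the same from $P_0$ towards $q$. Summing \eqref{eq:step} gives $\rho(q,q')\le10L/\delta$.

An arbitrary path between two points of $F$ meets only finitely many points of $F$. By successively taking last visits to them, we find a finite chain of nonoverlapping subpaths of the above kind that joins its endpoints. Thus $\rho\le(10/\delta)d$.

If $S$ is complete, its closed balls are compact, by the Hopf--Rinow theorem for locally compact length spaces. They contain finitely many points of $F$, and so do the $\rho$-balls.

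Conversely, assume that the $\rho$-balls are finite, so that $d$-bounded subsets of $F$ are finite. Let $(P_i)$ be a Cauchy sequence in $S$. If $\liminf d(P_i,F)=0$, a subsequence converges to a point of $F$. Otherwise $R(P_i)$ is eventually bounded away from zero, by \eqref{eq:near}. Then a tail of the sequence lies in one of the compact sets $D_{P_i}$. In both cases the sequence converges.
\end{proof}

\begin{corollary}\label{co:incomplete}
For every $m\ge2$ there is an incomplete periodic entire maximal graph in $\LL^{m+1}$ with a closed discrete singular set.
\end{corollary}

\begin{proof}
For $k\ge0$ let $q_k=(0,k,z_k)$, where $z_0=0$ and $z_{k+1}-z_k=(-1)^k\sqrt{1-4^{-k}}$. The $z_k$ are bounded, and $|z_k-z_l|<|k-l|$ for $k\ne l$. So $F=\{q_k\}+\Gamma$ is admissible, and it is spanned by a periodic graph. Since $\|q_{k+1}-q_k\|=2^{-k}$, all the $q_k$ lie in one $\rho$-ball. By Theorem \ref{th:complete}, the graph is incomplete.
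\end{proof}

\subsection{Prescribing the signs}

Let $A=\{y_j\}+\Gamma\subset\R^m$ be nonempty, closed and discrete. Let $X(A)$ be the set of periodic $u\in\Lip$ that are classical solutions off $A$. We first attach to each $y_j$ a number that measures the strength of the singularity.

Choose balls $B_j=B_{r_j}(y_j)$ such that all their $\Gamma$-translates have pairwise disjoint closures. For $u\in\Lip$, let $\tilde u_j$ be the maximizer in $B_j$ with data $u$, and put
\[
\beta_j(u)=\tilde u_j(y_j),\qquad\beta_j^+(u)=\min_{\partial B_j}u+r_j,\qquad\beta_j^-(u)=\max_{\partial B_j}u-r_j .
\]
The interval $[\beta^-_j,\beta^+_j]$ is the set of values at $y_j$ of the $1$-Lipschitz extensions of $u|_{\partial B_j}$. For $a\in(-1,1)$ define
\[
G_j^a(u)=(1-|a|)\,\beta_j(u)+|a|\,\beta_j^{\pm}(u),\qquad\text{where $\pm$ is the sign of }a .
\]
By (M1), this depends continuously on $u$, $a$ and the ball, and
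\begin{equation}\label{eq:mono}
G_j^a(u)-G_j^a(v)\le\max_{\partial B_j}(u-v).
\end{equation}
If $\beta_j(u)=\beta_j^\pm(u)$, then $\tilde u_j$ has a light radius. By (M2) this extends to a light diameter, which is also light for $u$.

So for $u\in X(A)$, both $\beta_j(u)$ and $u(y_j)$ lie strictly between $\beta_j^-(u)$ and $\beta_j^+(u)$. There is therefore a unique $\theta_j(u)\in(-1,1)$ such that
\begin{equation}\label{eq:theta}
u(y_j)=G_j^{\theta_j}(u),
\end{equation}
and it depends continuously on $u$ and the ball. Now apply (M1) in $B_j\setminus\{y_j\}$. It shows that $\theta_j(u)=0$ if and only if $u=\tilde u_j$, which by (M3) means that $y_j$ is a regular point. If $\theta_j(u)>0$, it shows that $u-\tilde u_j$ has a maximum at $y_j$. Since $\tilde u_j$ is a classical solution in $B_j$, the singularity then has sign $+$. Likewise, $\theta_j(u)<0$ gives the sign $-$.

Let $\Sigma$ be either $\R^m$ or a slab $\{a<t<b\}$ whose boundary misses all the closed balls. Given a sequence $\theta=(\theta_j)$ in $(-1,1)$, a \emph{$\theta$-solution in $\Sigma$} is a periodic $u\in\Lip$ that is maximizing in $\Sigma\setminus A$ and satisfies \eqref{eq:theta} for all $y_j\in\Sigma$. This notion is stable under limits and under adding constants.

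\begin{lemma}\label{le:theta}
\begin{enumerate}[(a)]
\item A light segment in $\Sigma$ of a $\theta$-solution extends for as long as it stays in $\Sigma$. So a $\theta$-solution in $\R^m$ either equals $\pm t$ plus a constant or belongs to $X(A)$.
\item If $u,v$ are $\theta$-solutions in a slab $\Sigma$, then $\max_{\overline\Sigma}(u-v)=\max_{\partial\Sigma}(u-v)$.
\item If $\Sigma$ is a slab and $\varphi\in\Lip$ is periodic, there is a unique $\theta$-solution in $\Sigma$ equal to $\varphi$ outside $\Sigma$. It depends continuously on $(\varphi,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (M2), it suffices to extend a light radius of $B_j$ across $y_j$. Suppose that $u$ increases along it towards $y_j$; the other case is symmetric. Then $u(y_j)=\beta_j^+(u)$. Since $|\theta_j|<1$, equation \eqref{eq:theta} forces $\beta_j(u)=\beta_j^+(u)$. So the same radius is light for $\tilde u_j$, and the whole diameter is light for $u$. For the last assertion, a periodic function with a light line is $\pm t$ plus a constant.

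(b) By periodicity, the set $Z\subset\overline\Sigma$ of maximum points is nonempty. Suppose that it misses $\partial\Sigma$. If $y_j\in Z$, then $Z$ meets $\partial B_j$, by \eqref{eq:mono}. So $Z\setminus A\neq\emptyset$. A common light segment contained in $Z$ would extend, by (a), either to $\partial\Sigma$ or to a line in $\Sigma$. The first is excluded by assumption, and the second because $u$ is bounded in $\Sigma$. By Lemma \ref{le:touch}, $Z\setminus A$ is therefore open and closed in the connected set $\Sigma\setminus A$. So $Z=\overline\Sigma$, a contradiction.

(c) Let $H$ be the set of vectors $(v(y_j))_{y_j\in\Sigma}$, where $v\in\Lip$ is periodic and equals $\varphi$ outside $\Sigma$. This is a nonempty compact convex set of finite dimension. For $h\in H$, let $u_h$ be maximizing in $\Sigma\setminus A$, with values $h$ on $A\cap\Sigma$ and $\varphi$ outside $\Sigma$. By Lemma \ref{le:max}, it is unique, periodic and continuous in $h$. The vector $(G_j^{\theta_j}(u_h))_j$ belongs to $H$: its entries lie in $[\beta_j^-,\beta_j^+]$, so they can be realized by modifying $u_h$ inside the balls. Brouwer's theorem gives a fixed point of this self-map of $H$, and hence a $\theta$-solution. Uniqueness follows from (b), and continuity from uniqueness and compactness.
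\end{proof}

\begin{theorem}\label{th:signs}
For each sequence of signs $\varepsilon=(\varepsilon_j)$, the set
\[
X_\varepsilon=\{u\in X(A):\varepsilon_j\theta_j(u)>0\text{ for all }j\}
\]
is nonempty and connected.
\end{theorem}

\begin{proof}
Since $A$ is countable, we may move the origin and shrink the balls so that no hyperplane $\{t=k\}$, $k\in\mathbb Z$, meets their closures. For an integer $T\geq1$, let $P_T(\varphi,\theta)$ be the solution given by Lemma \ref{le:theta}(c) in $\{|t|<T\}$. The Lipschitz condition forces $P_T(\pm t,\theta)=\pm t$.

Fix a sequence $\theta$ with signs $\varepsilon$. By the intermediate value theorem, there is $\sigma\in[-1,1]$ such that $P_T(\sigma t,\theta)$ takes the same value at $0$ and $e_m$. Subtract this value and let $T\to\infty$ along a subsequence. The limit is a $\theta$-solution in $\R^m$ vanishing at $0$ and $e_m$. By Lemma \ref{le:theta}(a), it belongs to $X_\varepsilon$.

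For connectedness, we join two given elements $u_0,u_1\in X_\varepsilon$ by a limit of continua. We may assume $u_0(0)=u_1(0)=0$. First note that, by \eqref{eq:gap} and periodicity,
\begin{equation}\label{eq:wedge}
v\in X(A),\ v(0)=0\quad\Longrightarrow\quad|v|<|t|\ \text{ whenever $|t|$ is large}.
\end{equation}
For $(s,\sigma)\in[0,1]\times[-1,1]$ put
\[
\theta^s=(1-s)\theta(u_0)+s\theta(u_1),\qquad
\varphi_{s,\sigma}=(1-|\sigma|)\big((1-s)u_0+su_1\big)+\sigma t .
\]
Let $w^T_{s,\sigma}$ be $P_T(\varphi_{s,\sigma},\theta^s)$ minus its value at the origin. Then $w^T_{i,0}=u_i$ for $i=0,1$, and $w^T_{s,\pm1}=\pm t$.

The zero set of $(s,\sigma)\mapsto w^T_{s,\sigma}(e_m)$ separates the sides $\sigma=\pm1$ of the rectangle. So it contains a continuum joining points $(0,\sigma_0^T)$ and $(1,\sigma_1^T)$. Add to it the two segments from $(i,\sigma^T_i)$ to $(i,0)$, and let $K_T$ be the image of the union under $w^T$. This is a continuum containing $u_0$ and $u_1$ in the compact metrizable space $\{u\in\Lip:u(0)=0\}$. A subsequence of the $K_T$ converges, in the Hausdorff sense, to a continuum $K$ containing $u_0$ and $u_1$. Each element of $K$ is a $\theta^s$-solution in $\R^m$ for some $s$. By Lemma \ref{le:theta}(a), it remains to show that $\pm t\notin K$.

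Suppose that $t\in K$. It is not a limit of functions vanishing at $e_m$, so it comes from one of the added segments. Say $w^T_{0,\sigma}\to t$ along a subsequence, where $\sigma=\sigma(T)$ lies between $0$ and $\sigma_0^T$. Put $\bar\sigma=\max(0,\sigma^T_0)$. A further subsequence of $w^T_{0,\bar\sigma}$ converges to a function $v$, which either equals $u_0$ or vanishes at $e_m$. In both cases $v\in X(A)$. Consider
\[
g=P_T(\varphi_{0,\bar\sigma},\theta^0)-P_T(\varphi_{0,\sigma},\theta^0).
\]
On $\{|t|=T\}$ it equals $(\bar\sigma-\sigma)(t-u_0)$ or $(\bar\sigma-\sigma)(t+u_0)$. Moreover, $g-g(0)\to v-t$ uniformly on slabs. By \eqref{eq:wedge}, there is an integer $R>0$ such that, for large $T$,
\[
g|_{t=-T}\le0,\qquad g|_{t=-R}>g(0),\qquad g|_{t=R}<g(0),\qquad g|_{t=T}\ge0 .
\]
If $g(0)\ge0$, this contradicts Lemma \ref{le:theta}(b) for $g$ in $\{-T<t<R\}$. If $g(0)\le0$, it contradicts the same statement for $-g$ in $\{-R<t<T\}$. The limit $-t$ is excluded in the same way, after the reflection $z\mapsto-z$.
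\end{proof}

\subsection{Proof of the Main Theorem}

Statement (i) is Theorem \ref{th:span} together with Corollary \ref{co:periodic}.

For (ii), put $F_j=F\setminus(q_j+\Gamma)$. This set is admissible and has the same free ends as $F$. If $q_j$ is a regular point of $S(F,c)$, then this graph spans $F_j$, so it equals $S(F_j,c)$. Conversely, if $q_j\in S(F_j,c)$, then that graph spans $F$, so it equals $S(F,c)$ and $q_j$ is regular. This identifies the image. The map is injective by (i), and it is a homeomorphism onto its image by Proposition \ref{pr:cont}.

Statement (iii) follows from Theorem \ref{th:complete}. Statement (iv) follows from Theorem \ref{th:signs} and the continuity of each $\theta_j$.

To prove (v) we use invariance of domain, as in \cite{FLS2}. Let $N<\infty$, so that both ends are free. A mark is then admissible exactly when $|z_i-z_j|<\dist_{\mathcal C}(y_i,y_j)$ for $i\ne j$. So the pairs $(\mg,c)$, with $\mg$ admissible and $c\in(-1,1)^2$, form a manifold $\mathcal A_N$ of dimension $(m+1)N+2$. Take $r_j=\frac13\dist(y_j,A\setminus\{y_j\})$, write $S(F,c)=S_u$, and define
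\[
\Theta:\mathcal A_N\to\Conf_N(\mathcal C)\times(-1,1)^N\times\R\times(-1,1),\qquad
\Theta(\mg,c)=\big((y_j),(\theta_j(u)),z_1,c_+\big).
\]
This map is continuous, by Proposition \ref{pr:cont}. Its target is a connected manifold of the same dimension as $\mathcal A_N$.

\emph{$\Theta$ is injective.} Let $u$ and $v$ have the same image. Exchanging them if necessary, assume $c_-(u)\ge c_-(v)$. Then $u-v$ is bounded above. By Theorem \ref{th:unique}, it attains its maximum at some $y_j$. By \eqref{eq:mono} and \eqref{eq:theta}, it also attains its maximum on $\partial B_j$. The strong maximum principle shows that $u-v$ is constant, and the constant is $0$ because the heights $z_1$ agree.

\emph{$\Theta$ is proper.} Suppose that $\Theta(\mg^k,c^k)\to((y_j),\theta,z_1,c_+)$. A subsequence of the corresponding functions converges to a $\theta$-solution $u$ in $\R^m$ for the limit configuration. As in Proposition \ref{pr:cont}, its slope at $E_+$ is $c_+\in(-1,1)$. So $u\in X(A)$, by Lemma \ref{le:theta}(a). By (i) and Proposition \ref{pr:cont}, the subsequence of $(\mg^k,c^k)$ converges in $\mathcal A_N$.

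By invariance of domain, $\Theta$ is open. Being proper, it has closed image. It is therefore a homeomorphism. Finally, $\M_N$ corresponds to the subset where all $\theta_j\ne0$, and $(-1,1)\setminus\{0\}$ is homeomorphic to $\R\setminus\{0\}$. This proves (v). \qed

\end{document}
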